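\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}

\newcommand{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Characterizing Computable Scoring Rules\\ by Moving One Candidate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When there are too many candidates for voters to rank, one can ask each voter about only $t$ of the $m$ candidates. Halpern, Hossain, and Tucker-Foltz determined which positional scoring rules can be computed from such queries: the scoring vector must lie in an explicit subspace $R_{m,t}$, and for any other vector, no randomized algorithm beats a uniform guess in the worst case. We give a short, self-contained proof of this theorem in full. A single counting identity yields both the algorithm and the impossibility. The hard profile comes from the uniform one by biasing the position of one candidate along the component of the scoring vector orthogonal to $R_{m,t}$. That candidate becomes the unique winner, and no query response changes.
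\end{abstract}

\section{Introduction}

Most voting rules are defined on complete rankings, but complete rankings are often unavailable. A deliberation platform such as Polis \citep{polis} may hold far more statements than any participant will read, so each participant sees only a few. Even with unlimited participation, such a platform learns only how the population compares small sets of options. Is this enough to find the winner under a given rule?

\citet{hht} settled the question for positional scoring rules. In their model, an algorithm may name any $t$ of the $m$ candidates and learn the exact distribution of voters' rankings of them. They prove a dichotomy. If the scoring vector belongs to a certain subspace $R_{m,t}\subseteq\rr^m$, a winner can always be found. If it does not, every algorithm has an input on which it succeeds with probability at most $\frac1m$. Plurality falls on the wrong side for every $t<m$.

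The positive half is a quick count. The known proof of the negative half is a good deal longer. This paper shows that the same count, together with symmetry, proves the negative half too.

\subsection{Contributions}

We reprove the characterization (Theorem~\ref{thm:main}) for all $m$ and $t$, all real scoring vectors, and all adaptive randomized algorithms, with the optimal bound $\frac1m$. The impossibility for plurality follows (Corollary~\ref{cor:plu}). The statements are due to \citet{hht}; our contribution is the proof.

The idea is as follows. The algorithm computes the score of a candidate $c$ from $t$ sums of query responses, and these sums equal the scores of $c$ under the $t$ vectors that span $R_{m,t}$ (Lemma~\ref{lem:count}). Now suppose that voters order the rivals of $c$ uniformly at random, independently of where they put $c$. Then all terms within each sum are equal, so \emph{the queries reveal nothing beyond the $t$ sums} (Lemma~\ref{lem:hide}). We may therefore shift the distribution of $c$'s position in any direction orthogonal to $R_{m,t}$ without being noticed. If the scoring vector lies outside $R_{m,t}$, one such direction raises the score of $c$, and the rivals share the loss equally.

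For comparison, the original impossibility proof takes three steps before its final pigeonhole argument.\footnote{We use the numbering of the arXiv version of \citet{hht}.} It builds a profile, based on the parity of a random subset, in which a swap of two candidates is undetectable (their Lemma~1). It embeds this profile at $m-t$ different heights and uses two rank computations and a dimension count to find a height at which the swap affects the scores (their Lemma~5). It then converts the resulting pair of profiles into $m$ profiles with distinct unique winners, through a mixture over all relabelings of the candidates (their Lemma~2). We need none of these three steps. One orthogonal projection produces the $m$ profiles directly.

\subsection{Related Work}

The space $R_{m,t}$ and the count in Lemma~\ref{lem:count} come from \citet[Theorem~1]{bs}, who study voters who each rank a random set of candidates. \citet{hht} proved the converse, and theirs is the only earlier proof of it that we know. We keep their notation and their final step, in which some candidate must be output with probability at most $\frac1m$. \citet{mv} obtain an analogous characterization for a different type of feedback, again by finding an undetectable swap and then relabeling.

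The closest construction to ours is that of \citet[Proposition~3.4]{ogght}, who study measures of disagreement. They also prescribe the position distribution of one focal candidate, order the others uniformly, and perturb the uniform position distribution subject to linear constraints. They use this to show that for each $k$ there are a number of candidates and two profiles whose \emph{top-choice} probabilities agree on all sets of size at most $k$, but not on all sets of size $k+1$. The family of profiles in Section~\ref{sec:construction} is theirs. What we add is the symmetry argument that controls the \emph{entire ranking} distribution on every queried set, the choice of perturbation for arbitrary $m$, $t$, and scoring vector, and the observation that this yields unique winners and hence the $\frac1m$ bound.

More broadly, splitting a profile into components that a procedure does and does not detect is a familiar technique in voting theory; see \citet{saari} and \citet{demo}. \citet{cjs} decompose functions on rankings according to their marginals on subsets. Our proof does not rely on any result from the papers above.

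\section{Preliminaries}

\subsection{Voter preferences}

Fix a set $C$ of $m\ge2$ candidates and write $[m]=\{1,\dots,m\}$. A \emph{ranking} is a bijection $\sigma:[m]\to C$, so that $\sigma^{-1}(c)$ is the position of $c$, with position $1$ the best. We write $a\succ_\sigma b$ when $\sigma$ puts $a$ above $b$. A \emph{profile} $\bsigma$ is a probability distribution over rankings. The \emph{uniform profile} gives each ranking probability $1/m!$.

\subsection{Voting rules}

Any vector $\balpha\in\rr^m$ defines a \emph{positional scoring rule}. Candidate $c$ receives the score
\[
  \score^{\balpha}_{\bsigma}(c):=\E_{\sigma\sim\bsigma}\big[\alpha_{\sigma^{-1}(c)}\big],
\]
and the \emph{$\balpha$-winners} are the candidates of highest score. Scores are linear in $\balpha$, and on every profile the $m$ scores add up to $\alpha_1+\dots+\alpha_m$. \emph{Plurality} is the rule with $\balpha=(1,0,\dots,0)$.

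Fix $t\in[m]$. Define vectors $\balpha^1,\dots,\balpha^t\in\rr^m$ and their span by
\[
  \alpha^k_j:=\binom{j-1}{k-1}\binom{m-j}{t-k},
  \qquad
  R_{m,t}:=\spn(\balpha^1,\dots,\balpha^t).
\]
Vandermonde's identity gives $\sum_{k=1}^t\alpha^k_j=\binom{m-1}{t-1}$ for every $j$. Hence $R_{m,t}$ contains the constant vectors, and in particular $u:=(\frac1m,\dots,\frac1m)$.

\subsection{Query model}

A \emph{$t$-query algorithm} repeatedly names a set of at most $t$ candidates and is told the distribution of the order that $\sigma\sim\bsigma$ induces on that set. It may be adaptive and randomized, and the number of queries is unlimited.

By a \emph{list} we mean a sequence $\tau=(\tau_1,\dots,\tau_t)$ of $t$ distinct candidates. Let
\[
  p_{\bsigma}(\tau):=\Pr_{\sigma\sim\bsigma}[\tau_1\succ_\sigma\dots\succ_\sigma\tau_t].
\]
These numbers are exactly the responses to queries of size $t$, and responses to smaller queries are their marginals. We call two profiles \emph{$t$-indistinguishable} if they have the same value of $p(\tau)$ for every list $\tau$. A $t$-query algorithm has the same output distribution on two such profiles: once its random choices are fixed, it asks the same queries and gets the same responses on both.

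\section{A Construction Indistinguishable from Uniform}\label{sec:construction}

We start from the identity that drives both halves of the theorem. For $c\in C$ and $k\in[t]$, let $T(c,k)$ be the set of lists with $\tau_k=c$.

\begin{lemma}[\citealp{bs}]\label{lem:count}
For every profile $\bsigma$, candidate $c$, and $k\in[t]$,
\[
  \sum_{\tau\in T(c,k)}p_{\bsigma}(\tau)=\score^{\balpha^k}_{\bsigma}(c).
\]
\end{lemma}

\begin{proof}
A ranking with $c$ in position $j$ agrees with exactly $\alpha^k_j$ of the lists in $T(c,k)$: choose $k-1$ of the $j-1$ candidates above $c$ and $t-k$ of the $m-j$ candidates below it, and their order is forced. Now take the expectation over $\sigma\sim\bsigma$.
\end{proof}

Given a candidate $c$ and a probability vector $w\in\rr^m$, define the profile $\bsigma^{c,w}$ by the following process.
\begin{quote}
Rank the candidates other than $c$ uniformly at random. Independently, draw a position $j$ with probability $w_j$, and insert $c$ at position $j$.
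\end{quote}
This profile is unchanged by any permutation of the candidates that fixes $c$. It gives $c$ the score $\balpha\cdot w$ under every scoring vector $\balpha$. When $w=u$, it is the uniform profile.

\begin{lemma}\label{lem:hide}
If $w-u$ is orthogonal to $R_{m,t}$, then $\bsigma^{c,w}$ is $t$-indistinguishable from the uniform profile.
\end{lemma}

\begin{proof}
A list that omits $c$ has probability $1/t!$, whatever $w$ is. Any other list belongs to $T(c,k)$ for some $k$. Any two lists in $T(c,k)$ are related by a permutation that fixes $c$, so they have the same probability. By Lemma~\ref{lem:count}, that probability is $(\balpha^k\cdot w)/|T(c,k)|$. Since $\balpha^k\cdot w=\balpha^k\cdot u$, replacing $w$ by $u$ changes the probability of no list.
\end{proof}

\section{Computable and Uncomputable Scoring Rules}

We now prove the characterization, and then specialize it to plurality.

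\subsection{The characterization}

\begin{theorem}[{\citealp[Theorem~2]{hht}}]\label{thm:main}
Let $m\ge2$, $1\le t\le m$, and $\balpha\in\rr^m$.
\begin{enumerate}
  \item If $\balpha\in R_{m,t}$, then some deterministic $t$-query algorithm outputs an $\balpha$-winner on every profile.
  \item If $\balpha\notin R_{m,t}$, then for every randomized $t$-query algorithm there is a profile on which it outputs an $\balpha$-winner with probability at most $\frac1m$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), query every set of size $t$. Lemma~\ref{lem:count} gives the score of each candidate under $\balpha^1,\dots,\balpha^t$, and hence, by linearity, under $\balpha$. Output a candidate of highest score.

For (2), let $v\ne0$ be the component of $\balpha$ orthogonal to $R_{m,t}$, so that $\balpha\cdot v=\|v\|^2>0$. The entries of $v$ sum to zero because $u\in R_{m,t}$. Thus $w:=u+\varepsilon v$ is a probability vector for small enough $\varepsilon>0$.

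Given an algorithm, let $c$ be a candidate that it outputs with probability at most $\frac1m$ on the uniform profile. By Lemma~\ref{lem:hide}, it also outputs $c$ with probability at most $\frac1m$ on $\bsigma^{c,w}$. On this profile, $c$ has score $\balpha\cdot w>\balpha\cdot u$, and $\balpha\cdot u$ is the average of the $m$ scores. The other candidates are tied by symmetry, so they are all below the average. Hence $c$ is the only $\balpha$-winner.\footnote{The hard profile can be taken to be a finite electorate. We used only that $v\perp R_{m,t}$ and $\balpha\cdot v>0$. As $R_{m,t}$ is spanned by integer vectors, its orthogonal complement has a rational basis, and up to sign some vector of this basis has both properties. With this $v$ and a rational $\varepsilon$, all probabilities in $\bsigma^{c,w}$ are rational.}
\end{proof}

\subsection{Plurality}

\begin{corollary}[{\citealp[Theorem~1]{hht}}]\label{cor:plu}
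If $t<m$, then for every randomized $t$-query algorithm there is a profile on which it outputs a plurality winner with probability at most $\frac1m$.
\end{corollary}

\begin{proof}
As a function of $j\in[m]$, each $\alpha^k_j$ is a polynomial of degree $t-1\le m-2$. A nonzero vector in $R_{m,t}$ therefore has at most $m-2$ zero entries. The plurality vector has $m-1$, so Theorem~\ref{thm:main}(2) applies.
\end{proof}

To illustrate, take $C=\{a,b,c\}$ and $t=2$. Then $R_{3,2}$ is spanned by $(2,1,0)$ and $(0,1,2)$, and the orthogonal component of the plurality vector is $v=(\frac16,-\frac13,\frac16)$. With $\varepsilon=1$ we get $w=(\frac12,0,\frac12)$, so $\bsigma^{c,w}$ is uniform over
\[
  c\succ a\succ b,\qquad c\succ b\succ a,\qquad a\succ b\succ c,\qquad b\succ a\succ c.
\]
Every pairwise comparison is tied, yet $c$ has half of the first places and each rival has a quarter. This is the antagonism profile of \citet{ogght}.

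\section{Discussion}

The proof explains why the obvious algorithm cannot be improved upon. That algorithm discards almost all of its data, keeping $t$ sums per candidate. On the profiles $\bsigma^{c,w}$, the $t$ sums for $c$ determine every query response, so nothing has been lost, and these profiles already suffice to defeat every rule outside $R_{m,t}$.

\citet{hht} prove further results that we have not reproved. Their impossibility for single transferable vote starts from $m$ profiles that are $(m-1)$-indistinguishable and have distinct unique plurality losers. The profiles $\bsigma^{c,w}$ for $\balpha=(-1,0,\dots,0)$ and $t=m-1$ have these properties and can be used in that argument. Their lower bound on the \emph{number} of queries needs more, namely a profile that looks uniform unless the query contains one particular set of candidates. Our profiles treat all rivals of $c$ alike and do not replace their construction for that purpose. It would be interesting to know whether a symmetry argument like Lemma~\ref{lem:hide} also shortens the characterization of \citet{mv}.

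\end{document}
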